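# A short proof of Park's theorem on balanced independent sets in the Hamming cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park proved that the Hamming cube on $N=2^d$ vertices has $2^{(1-\Theta(1/\sqrt d))N/2}$ balanced independent sets. Her proof rests on a strengthening of Sapozhenko's graph container lemma. We give a self-contained proof consisting of two short inductions. An appendix, which that proof does not use, shows that the implicit constant is $\sqrt{2/\pi}+o(1)$.

## 1. Introduction

Let $Q_d$ be the graph on $\{0,1\}^d$ in which two strings are adjacent if they differ in exactly one coordinate. A vertex is *even* or *odd* according to its number of ones. Put $N=2^d$ and $n=N/2$. An independent set is *balanced* if it has equally many even and odd vertices, and $\operatorname{bis}(Q_d)$ denotes the number of such sets. We write $\log$ for $\log_2$, and asymptotic notation refers to $d\to\infty$.

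**Theorem 1** (Park [12]). $\ \log \operatorname{bis}(Q_d)=\bigl(1-\Theta(1/\sqrt d)\bigr)N/2$.

### Previous work

Barber [1] determined the maximum size of a balanced independent set in $Q_d$, and this gives the lower bound. The difficulty is the upper bound, for which Park's proof is the only one I know.

Park splits one side of the independent set into 2-linked components and treats isolated, small and large components separately, using two isoperimetric inequalities. For large components she applies Sapozhenko's two-stage approximation scheme ([15]; see [4]), followed by a reconstruction argument from Kahn and Park [8]. That last argument removes a factor $\log d$ lost in Sapozhenko's original lemma. The survey [13] describes this improvement as crucial for Theorem 1.

Later work on the hard-core model extends the range of fugacities in which balanced sets are known to be rare. Jenssen, Malekshahian and Park [7] do so by refining Sapozhenko's scheme further. Hadas and Peled [6] use entropy; for the present problem their bound saves $\Omega(N/d)$ in the exponent, rather than $\Omega(N/\sqrt d)$.

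### What is new

The new ingredient is Lemma 2. It says that in **any** regular graph, few independent sets fail to extend to a large independent set. To prove it, we weight each independent set according to the size of its largest extension, and bound the total weight by deleting one vertex at a time.

Lemma 3 says that an independent set of $Q_d$ with many vertices of each parity is not large. The two lemmas immediately give the upper bound.

The whole proof of Theorem 1 is in Sections 2–4, and it quotes only standard estimates for binomial coefficients. It needs no container lemma, closures, 2-linked components or reconstruction step. The isoperimetry that it uses is proved here.

The appendix proves the following sharper statement, which to my knowledge is also new:
$$\log \operatorname{bis}(Q_d)=\Bigl(1-\frac{\sqrt{2/\pi}+o(1)}{\sqrt d}\Bigr)\frac N2 .$$

### Sources of ideas

Branching on a vertex of maximum degree is due to Kleitman and Winston [10]. Combining such branching with the degree bound (1) below is standard; see [14, 16]. Bounds related to Lemma 2, but in terms of the independence number of the whole graph, appear in [5]. Lemma 3 is an approximate form of known isoperimetry for even sets [11]. Its proof follows the inductive scheme of Christofides, Ellis and Keevash [3].

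## 2. Independent sets with no large extension

**Lemma 2.** *Let $G$ be a $d$-regular graph on $2n$ vertices, where $d\ge2$, and let $L=\lceil (n\log d)/d\rceil$. For every $t\geq 0$, the number of independent sets of $G$ that lie in no independent set of size greater than $n-t$ is at most*
$$2^n\Bigl(\frac34\Bigr)^{t}\binom{n+L}{L}.$$

*Proof.* For $U\subseteq V(G)$, let $\Delta(U)$ be the maximum degree of $G[U]$. At most $d(2n-|U|)$ edges leave $U$, so the degrees in $G[U]$ sum to at least $2d(|U|-n)$. Since $|U|\le 2n$,
$$\Delta(U)\ge \frac dn\,\bigl(|U|-n\bigr). \tag{1}$$

For an independent set $I\subseteq U$, let $\alpha_U(I)$ be the largest size of an independent set $J$ with $I\subseteq J\subseteq U$. Define
$$Z(U)=\sum_{\substack{I\subseteq U\\ I\text{ independent}}}\Bigl(\frac34\Bigr)^{\alpha_U(I)} .$$
Let $v\in U$, and obtain $U_v$ from $U$ by deleting $v$ and its neighbours. If $v\notin I$, then $\alpha_U(I)\ge\alpha_{U-v}(I)$. If $v\in I$, then $\alpha_U(I)=1+\alpha_{U_v}(I-v)$. Hence
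$$Z(U)\le Z(U-v)+\tfrac34\,Z(U_v). \tag{2}$$

Put
$$\varepsilon_k=\frac{L}{\max\{2L,\;k-n\}},\qquad P_k=\prod_{i=1}^k(1+\varepsilon_i).$$
The sequence $\varepsilon_k$ is nonincreasing, and $\varepsilon_k=1/2$ for $k\le n$. We prove by induction on $k=|U|$ that
$$Z(U)\le P_k .$$

If $U$ is independent (possibly empty), then $k\le n$ by (1), and $Z(U)=2^k(3/4)^k=P_k$.

Otherwise, apply (2) to a vertex of degree $\Delta=\Delta(U)\ge1$ in $G[U]$. The induction hypothesis and the monotonicity of the $\varepsilon_i$ give
$$Z(U)\le P_{k-1}+\tfrac34P_{k-1-\Delta}\le P_{k-1}\Bigl(1+\tfrac34(1+\varepsilon_k)^{-\Delta}\Bigr).$$
So it suffices to check that $\varepsilon_k(1+\varepsilon_k)^{\Delta}\ge 3/4$.

- If $\varepsilon_k=1/2$, this holds because $\Delta\ge1$.
- Otherwise $\varepsilon_k=L/(k-n)\ge L/n\ge 1/d$, and (1) gives $\varepsilon_k\Delta\ge Ld/n\ge\log d$. Since $1+x\ge2^x$ on $[0,1]$, we get $\varepsilon_k(1+\varepsilon_k)^\Delta\ge \frac1d\,2^{\log d}=1$.

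This completes the induction. In particular,
$$Z(V(G))\le P_{2n}\le\Bigl(\frac32\Bigr)^n\prod_{j=1}^n\Bigl(1+\frac Lj\Bigr)=\Bigl(\frac32\Bigr)^n\binom{n+L}{L}.$$
Each set counted in the lemma contributes at least $(3/4)^{n-t}$ to $Z(V(G))$, and the bound follows. ∎

## 3. Two-sided independent sets in the cube are not large

**Lemma 3.** *If an independent set $J$ of $Q_d$ has $an$ even vertices and $bn$ odd vertices, where $n=2^{d-1}$, then*
$$ab\le\sqrt d\,(1-a-b).$$

*Proof.* Put $w=1-a-b$. Since $Q_d$ has a perfect matching, $w\ge0$, and hence $ab\le1/4$. We use induction on $d$. If $d=1$, then $ab=0$.

Let $d\ge2$. We may assume that $w\le 1/(2\sqrt d)$, since otherwise $\sqrt d\,w>1/2>ab$. For $i\in\{0,1\}$, let $a_i$ and $b_i$ be the densities of $J$ among the even and the odd vertices with last coordinate $i$. Put $w_i=1-a_i-b_i\ge0$. Then $a$, $b$ and $w$ are the averages of the $a_i$, the $b_i$ and the $w_i$. Each half is a copy of $Q_{d-1}$, so $a_ib_i\le\sqrt{d-1}\,w_i$ by induction.

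The edges in the last direction match the even vertices of each half with the odd vertices of the other. Thus $a_i\le 1-b_{1-i}$, which gives $a_i-a_{1-i}\le w_{1-i}\le 2w$. So $|a_0-a_1|\le2w$, and likewise $|b_0-b_1|\le 2w$. Therefore
$$ab=\frac{a_0b_0+a_1b_1}{2}-\frac{(a_0-a_1)(b_0-b_1)}4\le\sqrt{d-1}\,w+w^2\le\sqrt d\,w,$$
where the last step uses $w\le 1/(2\sqrt d)\le\sqrt d-\sqrt{d-1}$. ∎

## 4. Proof of Theorem 1

**Upper bound.** Let $H$ be the binary entropy function. The number of balanced sets with at most $n/10$ vertices of each parity is at most
$$\Bigl(\sum_{j\le n/10}\binom nj\Bigr)^2\le2^{2H(1/10)n}\le 2^{0.94n}.$$

Every other balanced independent set has more than $n/10$ vertices of each parity. By Lemma 3, any independent set containing it has size at most $n-n/(100\sqrt d)$. So Lemma 2 gives
$$\operatorname{bis}(Q_d)\le 2^{0.94n}+2^n\Bigl(\frac34\Bigr)^{n/(100\sqrt d)}\binom{n+L}{L}.$$
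Since $n\le dL$,
$$\log\binom{n+L}{L}\le L\log\bigl(e(d+1)\bigr)=O\Bigl(\frac{n\log^2d}{d}\Bigr)=o\Bigl(\frac n{\sqrt d}\Bigr).$$
Hence $\log\operatorname{bis}(Q_d)\le n-\Omega(n/\sqrt d)$.

**Lower bound.** This is the usual construction from two opposite Hamming balls (compare [1, 12]). Put
$$h=\Bigl\lfloor\frac{d-1}2\Bigr\rfloor,\qquad M=\binom{d-1}{h}=(1+o(1))\,n\sqrt{\frac{2}{\pi d}} .$$
Let $s(x)=x_1+\dots+x_{d-1}$. Let $A$ be the set of even vertices with $s(x)<h$, and $B$ the set of odd vertices with $s(x)>h$. Then $A\cup B$ is independent.

Every string of length $d-1$ has exactly one even and one odd extension. So $|A|+|B|=n-M$ and $0\le|B|-|A|\le M$. The number of balanced subsets of $A\cup B$ is therefore
$$\sum_j\binom{|A|}j\binom{|B|}j=\binom{n-M}{|A|}\ge\binom{2|A|}{|A|}\ge\frac{2^{\,n-2M}}{n+1}. \tag{3}$$
Hence $\log\operatorname{bis}(Q_d)\ge n-O(n/\sqrt d)$. This completes the proof of Theorem 1. ∎

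## Appendix. The sharp constant

Nothing above depends on this appendix. We keep the notation $M$ from Section 4.

**Theorem 4.** $\ \log\operatorname{bis}(Q_d)=n-(1+o(1))M$.

We need a version of Lemma 3 that has the sharp constant and tolerates a few edges. Using the Gaussian isoperimetric function in an induction on the cube is an idea of Bobkov [2]. Inequalities mixing vertex and edge boundaries appear in Kahn and Park [9].

**Lemma 5.** *If $U\subseteq V(Q_d)$ has $(1/2+o(1))n$ vertices of each parity and spans $o(n)$ edges, then $|U|\le n-(1-o(1))M$.*

*Proof.* Let $\Phi$ be the standard normal distribution function, and put $g=\Phi'\circ\Phi^{-1}$. On $(0,1)$ the function $g$ is smooth, positive and symmetric about $1/2$. It satisfies $gg''=-1$, $g(1/2)=1/\sqrt{2\pi}$ and $g(0+)=0$.

Fix $\eta\in(0,1/2)$ and put $\psi(p)=g(\eta+(1-2\eta)p)-g(\eta)$. Then $\psi$ is smooth on $[0,1]$, and
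$$\psi(0)=\psi(1)=0,\qquad 0\le\psi\le\tfrac12,\qquad \psi\,|\psi''|\le(1-2\eta)^2<1 .$$
By Taylor's theorem and the uniform continuity of $\psi''$, there is $C=C(\eta)\ge1$ such that
$$\psi(p)\Bigl(\psi(p)-\frac{\psi(p+x)+\psi(p-x)}2\Bigr)\le\frac{x^2}2 \tag{4}$$
whenever $|x|\le1/C$ and $p\pm x\in[0,1]$. Put $c_m=\sqrt{m+C^2}$.

*Claim.* Let $f:V(Q_m)\to\{0,\frac12,1\}$ have mean $p$. Suppose that $f=\frac12$ on exactly $w2^m$ vertices, and that exactly $u2^m$ edges join a $0$ to a $1$. Then
$$\psi(p)\le c_mw/2+Cu .$$

We use induction on $m$; the case $m=0$ is immediate. For $m\ge1$, split $Q_m$ by the last coordinate. Let $p\pm x$ be the means of $f$ on the two halves, and let $z2^m$ be the number of $0$–$1$ edges between the halves. Summing the differences of $f$ along the edges between the halves gives $|x|\le w/2+z$.

Since $z\le u$, we may assume that $\psi(p)>c_mw/2+Cz$. Then $|x|\le1/C$, and by Cauchy–Schwarz,
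$$x^2\le\Bigl(\frac{c_mw}2+Cz\Bigr)\Bigl(\frac w{2c_m}+\frac zC\Bigr)\le\psi(p)\Bigl(\frac w{2c_m}+\frac zC\Bigr).$$
Now divide (4) by $\psi(p)>0$ and apply the induction hypothesis to both halves:
$$\psi(p)\le\frac{c_{m-1}w}2+C(u-z)+\frac w{4c_m}+\frac z{2C}\le\frac{c_mw}2+Cu .$$
The last step uses $c_{m-1}+1/(2c_m)\le c_m$ and $C\ge1$. This proves the claim.

Some direction, say the last, contains only $o(n/d)$ of the edges spanned by $U$. Delete the ends of these edges to obtain $U'$. Define $f$ on $Q_{d-1}$ by setting $f(y)=1$ if the even extension of $y$ lies in $U'$, $f(y)=0$ if the odd extension does, and $f(y)=\frac12$ if neither does. Then $p=1/2+o(1)$ and $w=1-|U'|/n$.

If $y$ and $y'$ are adjacent, then the even extension of $y$ is adjacent to the odd extension of $y'$. So distinct $0$–$1$ edges give distinct edges within $U$, and $u=o(1)$. The claim yields $\sqrt d\,w\ge2\psi(1/2)-o(1)$. Since $2\psi(1/2)\to\sqrt{2/\pi}$ as $\eta\to0$, the lemma follows. ∎

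*Proof of Theorem 4.* In (3) we have $|A|/(n-M)=1/2-O(1/\sqrt d)$. The estimates $\binom rj\ge2^{rH(j/r)}/(r+1)$ and $H(1/2-x)=1-O(x^2)$ then give $\log\binom{n-M}{|A|}\ge n-M-O(n/d)$. This is the lower bound.

For the upper bound, fix an ordering of the vertices and run the Kleitman–Winston algorithm on a balanced independent set $I$. Start with $U=V(Q_d)$ and $F=\emptyset$. While $|U|>n-M$ and $\Delta(U)>d^{1/4}$, take the first vertex $v$ of maximum degree in $Q_d[U]$. If $v\in I$, add $v$ to $F$ and replace $U$ by $U_v$. Otherwise replace $U$ by $U-v$.

At the end, $F\subseteq I\subseteq F\cup U$. Moreover, $F$ determines $U$, because running the algorithm on $F$ produces the same steps.

By (1), while $|U|>n$, each addition to $F$ multiplies $|U|-n$ by at most $1-d/n$. So $|U|\le n+n/d$ after $\lceil(n/d)\ln d\rceil$ additions. There are at most $1+(n/d+M)d^{-1/4}$ further additions. Thus $|F|=O(nd^{-3/4})$, and the number of possible sets $F$ is $2^{O(nd^{-3/4}\log d)}=2^{o(M)}$.

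It remains to show that, for each $F$, there are at most $2^{n-(1-o(1))M}$ choices for $I\cap U$. This is clear if $|U|\le n-M$. Otherwise $\Delta(U)\le d^{1/4}$, so (1) gives $|U|\le n+nd^{-3/4}=n+o(M)$. There are three cases.

1. *$U$ spans a matching with $3M$ edges.* Then $U$ has at most $2^{|U|}(3/4)^{3M}\le2^{|U|-M}$ independent subsets.

2. *The numbers of even and odd vertices in $U$ differ by at least $nd^{-1/5}$.* The corresponding numbers for $I\cap U$ differ by at most $|F|=o(nd^{-1/5})$. By Hoeffding's inequality, the proportion of subsets of $U$ with this property is at most $\exp(-\Omega(nd^{-2/5}))$. For large $d$ this is at most $2^{-M}$.

3. *Neither of the above holds.* A maximal matching in $Q_d[U]$ has fewer than $6M$ vertices, and they meet every edge of $Q_d[U]$. So $U$ spans at most $6Md^{1/4}=o(n)$ edges. It also has $(1/2+o(1))n$ vertices of each parity. Lemma 5, applied for each $d$ to the largest such $U$, gives $|U|\le n-(1-o(1))M$.

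In each case the required bound holds, uniformly in $F$. ∎
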